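# Algebraization of formal schemes: exact criteria, and counterexamples for ample families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Schröer gave a sufficient condition for a proper formal scheme over a complete local ring to be algebraizable, and asked whether an ample family on the closed fibre is enough. We replace their condition by necessary and sufficient ones, valid over every adic noetherian ring. We then answer their question negatively over every complete local noetherian ring of positive dimension. The closed fibre of the counterexample is a smooth proper rational threefold, and all of its line bundles lift.

## 1. Introduction

Let $R$ be a noetherian ring, complete with respect to an ideal $I$, and put $R_n=R/I^{n+1}$. A *proper formal scheme* $\mathfrak X$ over $R$ is a compatible system of proper $R_n$-schemes $X_n$. It is *algebraizable by a scheme* (or *by an algebraic space*) if it is the $I$-adic completion of a proper scheme (or algebraic space) over $R$.

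Line bundles $L_1,\dots,L_r$ form an *ample family* if the affine non-vanishing loci of sections of the bundles $L_1^{d_1}\otimes\dots\otimes L_r^{d_r}$, $d_i\ge0$, cover the scheme.

### Known results

* Grothendieck [EGA, 5.4.5] proved that $\mathfrak X$ is algebraizable by a projective scheme if it carries a line bundle that is ample on $X_0$. In particular, formal deformations of a projective variety with $H^2(\mathcal O)=0$ are algebraizable.

* Brenner and Schröer [BS, Theorem 6.1] generalized this for $R$ local and $I$ maximal. They assume that for each closed point $x$ there is a coherent subsheaf $\mathcal K\subset\mathcal L_1^{d_1}\otimes\dots\otimes\mathcal L_r^{d_r}$, with equality at $x$, such that $\mathcal O(1)$ is ample on $\operatorname{Proj}\bigoplus_m\mathcal K^m/I\mathcal K^m$. They conclude that $\mathfrak X$ is algebraizable by a scheme. Their hypothesis forces the $\mathcal L_i|_{X_0}$ to be an ample family, and they ask whether that alone suffices [BS, Question 6.3]. I know of no earlier answer.

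* McQuillan [McQ, Theorem 1.4] gave a sufficient condition for algebraizability by an algebraic space. Roughly, each irreducible component must be generically flat over the base and carry a rank one sheaf that is nef on a modification and generically embeds the closed fibre. The base must satisfy a Japanese-type condition.

* In complex analytic geometry, Campana [Ca] and LeBrun–Poon [LP] used twistor spaces to show that small deformations of Moishezon manifolds need not be Moishezon.

### New results

A *probe* of $\mathfrak X$ is an $R$-morphism $f:\widehat P\to\mathfrak X$, where $P$ is a projective $R$-scheme. It is *flat at* $p\in P_0$ if all the maps $f_n:P_n\to X_n$ are flat at $p$. A coherent sheaf $E$ is *ample* if $\mathcal O(1)$ is ample on $\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$.

**Theorem A.** *Let $\mathfrak X$ be a proper formal scheme over any $I$-adically complete noetherian ring $R$.*

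*(1) $\mathfrak X$ is algebraizable by an algebraic space if and only if, for each closed point $x$, some probe is flat at some point over $x$.*

*(2) The following are equivalent.*

* *(a) $\mathfrak X$ is algebraizable by a scheme.*
* *(b) For each closed point $x$ there is a coherent sheaf on $\mathfrak X$, invertible near $x$, whose restriction to $X_0$ is ample.*
* *(c) For each closed point $x$ there is a coherent sheaf on $\mathfrak X$, locally free of positive rank near $x$, whose restriction to $X_0$ is ample.*
* *(d) For each closed point $x$ there is a probe $f$ such that $f^{-1}(x)\neq\emptyset$ and $f$ is flat at all points of $f^{-1}(x)$.*

This contains [BS, Theorem 6.1]. Indeed, by Grothendieck's theorem the formal $\operatorname{Proj}\bigoplus\mathcal K^m$ is a probe, and it is an isomorphism near $x$, so (d) holds.

The improvement is strict even over $\mathbb C[[t]]$. There are proper normal surfaces with trivial Picard group [Sch], and their constant deformations satisfy (b) but not the hypothesis of [BS]. Unlike McQuillan's criterion, Theorem A is not numerical. On the other hand, it is necessary as well as sufficient, it detects schemes, and it places no further condition on the base.

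The next two theorems answer the question of Brenner and Schröer.

**Theorem B.** *Over every field $k$ there is a smooth proper rational $k$-scheme $X$ of dimension $3$ with the following properties.*

1. *$H^i(X,\mathcal O_X)=0$ for $i>0$, so every line bundle lifts uniquely to every formal deformation.*
2. *$X$ has an ample family of two line bundles.*
3. *Over every complete local noetherian ring $R$ of positive dimension with residue field $k$, some smooth formal deformation $\mathfrak X$ of $X$ is not algebraizable by an algebraic space.*

*If $R$ is a discrete valuation ring, one can arrange that $H^0(\mathfrak X,\mathcal L)$ has rank at most $1$ for every line bundle $\mathcal L$.*

Thus Grothendieck's criterion $H^2(\mathcal O)=0$ does not extend from projective to smooth proper schemes, in equal or mixed characteristic. Dimension $3$ is minimal, because smooth proper surfaces are projective. If only the given family is required to lift, there is already a counterexample in dimension $2$.

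**Theorem C.** *The Fermat quartic surface has a formal deformation over $\mathbb C[[t]]$ that is not algebraizable by an algebraic space, although an ample family of two line bundles lifts to it.*

The threefold in Theorem B is modelled on LeBrun's conic bundle description of certain twistor spaces [Le], with all discriminant curves made to coincide. The idea of deforming such a space comes from [Ca, LP]. What is needed here, beyond those results, is that the closed fibre be a scheme and that the argument work in every characteristic. The proof uses no twistor theory.

## 2. Proof of Theorem A

Besides Grothendieck's algebraization theorem, we use the following results.

* **(T1)** On a proper algebraic space over $R$, completion is an equivalence on coherent sheaves. Hence closed formal subspaces, and morphisms between completions of proper spaces, algebraize uniquely [EGA, §5], [Kn, V.6].
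* **(T2)** If $G\rightrightarrows U$ is an equivalence relation of schemes with flat, finitely presented projections, then the fppf quotient $U/G$ is an algebraic space (Artin; [St, Tag 04S6]).
* **(T3)** An algebraic space that is separated and locally quasi-finite over a scheme is a scheme [St, Tag 0418].
* **(T4)** Let $\Gamma$ be an algebraic space proper over a noetherian scheme $T$, and suppose $\Gamma\to T$ is an isomorphism over an open set $U$. Then some blow-up of $T$ with centre outside $U$ factors through $\Gamma$ [RG, 5.7.12].

We also use two elementary facts. By the local flatness criterion, a morphism of finite type $R$-spaces is flat at a point over $V(I)$ if and only if all its reductions are flat there. Since $I$ lies in the Jacobson radical, a nonempty closed subset of a proper $R$-space meets the locus $I=0$.

**Lemma 2.1.** *The flat locus of a probe is open in $P_0$.*

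*Proof.* By the flatness criterion for nilpotent ideals, $f$ is flat at $p$ if and only if $f_0$ is flat at $p$ and the surjection
$$f_0^*\operatorname{gr}_I\mathcal O_{\mathfrak X}\longrightarrow\operatorname{gr}_I\mathcal O_{P}$$
is injective at $p$. The first condition is open. The source of the surjection is an $\mathcal O_{P_0}$-algebra of finite type, so the kernel is a finitely generated ideal. Hence the second condition is open too. ∎

**Lemma 2.2.** *Let $\mathcal X$ be a proper algebraic space over $R$, and let $U$ be an affine $R$-scheme of finite type. Every $R$-morphism $U\to\mathcal X$ extends to a projective $R$-scheme $P$ containing $U$ as a schematically dense open subscheme.*

*Proof.* Choose a projective closure $\overline U$. Apply (T4) to the closure of the graph in $\overline U\times_R\mathcal X$. Let $P$ be the schematic closure of $U$ in the resulting blow-up of $\overline U$. ∎

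### Part (1)

For necessity, apply Lemma 2.2 to an étale surjection from an affine scheme.

For sufficiency, note that the flat locus of a probe has open image in $X_0$. By quasi-compactness, a finite disjoint union of probes gives one probe $f:\widehat P\to\mathfrak X$ whose flat locus $W\subset P_0$ surjects onto $X_0$.

By (T1), the closed subschemes $G_n=P_n\times_{X_n}P_n$ come from a closed subscheme $G\subset P\times_RP$. It is an equivalence relation, because the axioms are inclusions between closed subschemes of $P^2$ and $P^3$, and these can be checked after completion. Let $p_1,p_2:G\to P$ be the projections.

Let $N\subset G$ be the closed set where $p_2$ is not flat. Modulo $I^{n+1}$, the map $p_2$ is a base change of $f_n$. Thus $p_2$ is flat along $p_1^{-1}(W)$, that is, $p_1(N)\cap W=\emptyset$. Put
$$U=P\setminus\bigl(p_1(N)\cup(P_0\setminus W)\bigr),\qquad G'=p_1^{-1}(U).$$
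Then $U$ is open, $U_0=W$, and $p_2:G'\to P$ is flat. The image of this map is open, and it contains $P_0$ because $W\to X_0$ is surjective. So $p_2:G'\to P$ is faithfully flat.

The equivalence relation $G_U=G\cap(U\times_RU)$ has flat second projection, and by symmetry flat first projection. By (T2), $\mathcal X=U/G_U$ is an algebraic space of finite type over $R$. It is separated because $G_U$ is closed in $U\times_RU$. Quotients commute with base change, and $U_n\to X_n$ is faithfully flat of finite type. Hence, compatibly in $n$,
$$\mathcal X\otimes R_n=U_n/(U_n\times_{X_n}U_n)=X_n .$$

It remains to prove that $\mathcal X$ is proper. If $(u,p)$ and $(u',p)$ are scheme-valued points of $G'$, then $(u,u')\in G_U$. So the composite $G'\xrightarrow{p_1}U\to\mathcal X$ descends along $p_2$ to a morphism $P\to\mathcal X$. This morphism extends $U\to\mathcal X$, so it is surjective. Since $P$ is proper, so is $\mathcal X$. ∎

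### Part (2)

**(b)⇒(c)** is trivial.

**(c)⇒(d).** Let $\mathcal E$ be the sheaf given for $x$. By Grothendieck's theorem, the schemes $\mathbb P(\mathcal E|_{X_n})$ form a probe. Near $x$ it is a projective bundle with nonempty fibres.

**(d)⇒(a).** By part (1), $\mathfrak X$ is the completion of a proper algebraic space $\mathcal X$. Fix a closed point $x$. By (T1), the probe given for $x$ comes from a morphism $g:P\to\mathcal X$. The image of the non-flat locus of $g$ is closed and misses $x$. Hence $g$ is faithfully flat over an open neighbourhood $V$ of $x$.

The graph $g^{-1}(V)\subset P\times_RV$ defines a morphism $V\to\operatorname{Hilb}_{P/R}$. We claim that it is a monomorphism. Suppose $v,v':T\to V$ define the same subscheme $Z\subset P_T$. After composition with the fppf cover $Z\to T$, both maps equal $Z\to P\to\mathcal X$. Thus $v=v'$.

By (T3), $V$ is a scheme. These open subschemes contain all closed points of $X_0$, so they cover $\mathcal X$.

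**(a)⇒(b).** Let $\mathcal X$ be the algebraization, and let $U$ be an affine neighbourhood of $x$. Lemma 2.2 gives $g:P\to\mathcal X$ with $P\subset\mathbb P^N_R$. The section $U\to g^{-1}(U)$ is closed and schematically dense, so $g$ is an isomorphism over $U$.

Write the graph of $g$ as $\operatorname{Proj}\mathcal A$, where $\mathcal A$ is a quasi-coherent graded quotient of $\mathcal O_{\mathcal X}[T_0,\dots,T_N]$. For $m\gg0$, the sheaf $\mathcal A_m\cong g_*\mathcal O(m)$ is invertible on $U$. On $\mathcal X\times_R\mathcal X$ consider
$$\mathcal C=\operatorname{pr}_1^*\mathcal A\otimes_{\mathcal O[T]}\operatorname{pr}_2^*\mathcal A .$$
Its Proj parametrizes triples $(p,y,z)$ with $y=g(p)=z$. So for $m\gg0$, the sheaf $\mathcal C_m$ vanishes on the complement of the diagonal, which is quasi-compact.

For such $m$, consider the projection
$$\mathbb P(\mathcal A_m)\subset\mathbb P(R[T]_m)\times_R\mathcal X\longrightarrow\mathbb P(R[T]_m).$$
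Two distinct geometric points with the same image would give a one-dimensional quotient of the fibre of $\mathcal C_m$ at a point off the diagonal. Hence the projection is injective on geometric points. Being proper, it is finite. So $\mathcal A_m$ is ample, and its completion satisfies (b). ∎

## 3. The threefold

We construct $X$ with an automorphism $\sigma$ and an explicit deformation. For every line bundle with two independent sections, either this deformation or its $\sigma$-twist will destroy all sections. Since $X$ is unobstructed, a very general deformation will then destroy the sections of all these bundles at once.

### 3.1. Construction

Let $Q=\mathbb P^1\times\mathbb P^1$, with diagonal $\Delta$ and swap $\iota$. We denote line bundles on $Q$ by their bidegrees. Consider an extension on $\mathbb P^1$
$$0\to\mathcal O\to\mathcal E\to\mathcal O(6)^{\oplus2}\to0. \tag{1}$$
The bundle $\mathbb P(\mathcal E)$ contains the divisor $\mathbb P(\mathcal O(6)^{\oplus2})=Q$, whose first factor is the base.

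Blow up $\Delta\subset Q$ in $\mathbb P(\mathcal E)$. The strict transform of $Q$ is again isomorphic to $Q$. Blow up its diagonal, and continue for seven blow-ups in total. Call the result $Y(\mathcal E)$, and keep the name $Q$ for the final strict transform.

The Picard group of $Y(\mathcal E)$ has a basis $F,H,e_1,\dots,e_7$. These are the pullbacks of $\mathcal O_{\mathbb P^1}(1)$, of $\mathcal O_{\mathbb P(\mathcal E)}(1)$, and of the exceptional divisors. We have
$$Q\sim H-\sum e_j,\quad F|_Q=(1,0),\quad H|_Q=(6,1),\quad e_j|_Q=(1,1),\quad Q|_Q=(-1,-6). \tag{2}$$

Let $Y=Y(\mathcal O\oplus\mathcal O(6)^{\oplus2})$. It contains the section $B=\mathbb P(\mathcal O)$, which is disjoint from $Q$ and has normal bundle $\mathcal O(-6)^{\oplus2}$. Put $Z=\operatorname{Bl}_BY$.

Fibrewise projection from $B$ makes $\operatorname{Bl}_B\mathbb P(\mathcal E)$ a $\mathbb P^1$-bundle over $Q$. We thus obtain $q:Z\to Q$, with two disjoint sections: the exceptional divisor $E_1$ over $B$, and the strict transform $E_2$ of $Q$. Their normal bundles are $(-6,-1)$ and $(-1,-6)$.

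We describe $Z$ in charts. The complement of $E_1$ in the $\mathbb P^1$-bundle is the total space of $\mathcal O(6,1)$. On a small affine open set $U\subset Q$, let $\delta$ be an equation of $\Delta$. Let $z_0$ be a linear fibre coordinate, that is, a generator of $G_0=\mathcal O(-6,-1)$. Then $z_j=z_0/\delta^j$ generates $G_j=G_0(j\Delta)$.

The $j$-th blow-up has centre $z_{j-1}=\delta=0$. Therefore $q^{-1}(U)$ is covered by the spectra of
$$\mathcal O(U)[z_0^{-1}],\qquad \mathcal O(U)[z_{j-1},z_j^{-1}]\quad(1\le j\le7),\qquad\mathcal O(U)[z_7]. \tag{3}$$
Each middle ring is isomorphic to $\mathcal O(U)[x,y]/(xy-\delta)$.

**Lemma 3.1.** *There is an automorphism $\sigma$ of $Z$ that covers $\iota$ and exchanges $E_1$ and $E_2$.*

*Proof.* Both $\iota^*G_0$ and $G_7^{-1}$ have bidegree $(-1,-6)$. Choose an isomorphism between them. Twisting by $j\Delta$ gives isomorphisms $\iota^*G_j\cong G_{7-j}^{-1}$, which all agree at the generic point.

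They define an $\iota$-semilinear automorphism of $k(Z)$ that sends each $z_j$ to $z_{7-j}^{-1}$ times a local unit of $Q$. It carries the charts (3) over $U$ to those over $\iota(U)$, in reverse order. ∎

The blow-down $Z\setminus E_2\to Y\setminus Q$ contracts $E_1$ along $\operatorname{pr}_1$. Composing it with $\sigma$ gives a blow-down $Z\setminus E_1\to Y\setminus Q$ that contracts $E_2$ along $\operatorname{pr}_2$. **Define $X$** by gluing these two copies $U_1,U_2$ of $Y\setminus Q$ along $Z\setminus(E_1\cup E_2)$.

Then $X$ is a smooth, geometrically integral, rational scheme. The resulting map $\pi:Z\to X$ is the blow-up of two disjoint curves $B_i=\pi(E_i)\cong\mathbb P^1$. Since $\pi$ is proper and surjective and $Z$ is projective, $X$ is separated and proper.

The automorphism $\sigma$ permutes the fibres of $\pi$. It therefore descends to an automorphism of $X$ exchanging $B_1$ and $B_2$. Blowing up $B_2$ alone gives $\rho:Y\to X$, with exceptional divisor $Q$.

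Since $R\pi_*\mathcal O_Z=\mathcal O_X$ and $Rq_*\mathcal O_Z=\mathcal O_Q$, we get $H^i(X,\mathcal O_X)=H^i(Z,\mathcal O_Z)=0$ for $i>0$. This proves Theorem B(1).

Each $U_i$ is quasi-projective, with complement of codimension $2$ in $X$. An ample line bundle on $U_i$ extends to a line bundle $L_i$ on $X$, and sections $s$ of its powers extend too. If $(U_i)_s$ is affine, then $X_s=(U_i)_s$, because the complement of a dense affine open subset of a smooth separated variety has pure codimension one. So $L_1,L_2$ is an ample family. This proves Theorem B(2).

### 3.2. Unobstructedness

**Lemma 3.2.** $H^2(X,T_X)=0$.

*Proof.* Let $C_j\cong\Delta$ be the curve $z_{j-1}=z_j^{-1}=0$ in $Z$. We claim that there is an exact sequence
$$0\to\mathcal O_Z(E_1+E_2)\to T_Z\xrightarrow{dq}q^*T_Q\to\bigoplus_{j=1}^7\mathcal O_{C_j}(2)\to0 .$$
The map $q$ is smooth away from the $C_j$. Near $C_j$ it is étale locally $(x,y,w)\mapsto(xy,w)$, so the cokernel of $dq$ there is $N_{\Delta/Q}=\mathcal O(2)$ on $C_j$.

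The vertical vector field $z_j\,\partial/\partial z_j$ is independent of $j$ and of the trivializations. On the middle charts it equals $x\partial_x-y\partial_y$ and generates $\ker dq$. On the end charts it vanishes to order one along $E_1$ and $E_2$. This proves the claim.

The normal bundles of the $E_i$ have no cohomology, so $H^2(\mathcal O_Z(E_1+E_2))=0$. Also $H^2(q^*T_Q)=H^2(T_Q)=0$ and $H^1(\mathcal O_{C_j}(2))=0$. Hence $H^2(T_Z)=0$.

Finally, the blow-up $\pi$ gives the exact sequence
$$0\to T_Z\to\pi^*T_X\to\bigoplus_{i=1}^2\pi^*N_{B_i/X}/N_{E_i/Z}\to0 .$$
The two quotients are line bundles of bidegrees $(-6,1)$ and $(1,-6)$ on $E_1$ and $E_2$. Neither has $H^2$. So $H^2(T_X)=H^2(\pi^*T_X)=0$. ∎

### 3.3. Line bundles

Via $\rho^*$, the group $\operatorname{Pic}X$ is the subgroup of $\operatorname{Pic}Y$ of classes with degree zero on the fibres of $Q\to B_2$. In particular, it is countable and unchanged by field extension.

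For $L\in\operatorname{Pic}X$, put $a=L\cdot B_1$ and $b=L\cdot B_2$. Since $H$ and the $e_j$ are trivial on $B$, we can write
$$\rho^*L=aF+dH-\sum m_je_j,\qquad\rho^*L|_Q=(0,b).$$
By (2), $a+6d=\sum m_j$ and $b=d-\sum m_j$. Therefore
$$a+b=-5d. \tag{4}$$
The integer $d$ is the degree of $\pi^*L$ on the smooth fibres of $q$.

**Lemma 3.3.** *If $h^0(X,L)\ge2$, then $3a<2b$ or $3b<2a$.*

*Proof.* Suppose that $3a\ge2b$ and $3b\ge2a$. Adding gives $a+b\ge0$. Since $L$ is effective, $d\ge0$. So (4) forces $d=a+b=0$, and the two inequalities then give $a=b=0$.

Thus $\pi^*L$ is trivial on $E_1$ and has degree zero on the smooth fibres of $q$. A section vanishing on $E_1$ vanishes on all these fibres, so it is zero. Hence $h^0(X,L)\le h^0(E_1,\mathcal O)=1$. ∎

### 3.4. Deformations that destroy sections

**Proposition 3.4.** *If $h^0(X,L)\ge2$, there is a formal deformation $\mathfrak X'$ of $X$ over $k[[\tau]]$ on which the lift $\mathcal L$ of $L$ has no nonzero section.*

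*Proof.* Changing the identification of the closed fibre by $\sigma$ exchanges $a$ and $b$. By Lemma 3.3, we may therefore assume $3a<2b$.

Let $s,t$ be homogeneous coordinates on $\mathbb P^1$. Let $\xi$ be the class of the extension
$$0\to\mathcal O\xrightarrow{(s^4,\ s^2t^2,\ t^4)}\mathcal O(4)^{\oplus3}\xrightarrow{\left(\begin{smallmatrix}t^2&-s^2&0\\0&t^2&-s^2\end{smallmatrix}\right)}\mathcal O(6)^{\oplus2}\to0 .$$
Apply the construction of $Y(\mathcal E)$ over $k[[\tau]]$ to the extension (1) with class $\tau\xi$. This gives a smooth projective $k[[\tau]]$-scheme $\mathcal Y$ with closed fibre $Y$. Its geometric generic fibre $Y'$ is a sevenfold blow-up of $\mathbb P(\mathcal O(4)^{\oplus3})=\mathbb P^1\times\mathbb P^2$.

This deformation blows down formally, by a standard argument (cf. [Wa]). Put $Y_n=\mathcal Y\otimes k[\tau]/(\tau^{n+1})$. Since $\rho_*\mathcal O_Y=\mathcal O_X$ and $R^1\rho_*\mathcal O_Y=0$, the sequences
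$$0\to\mathcal O_X\xrightarrow{\tau^n}\rho_*\mathcal O_{Y_n}\to\rho_*\mathcal O_{Y_{n-1}}\to0$$
are exact. So the ringed spaces $(|X|,\rho_*\mathcal O_{Y_n})$ form a flat formal deformation $\mathfrak X'$ of $X$.

By (T1), the pullback of $\mathcal L$ to $\widehat{\mathcal Y}$ comes from a line bundle $M$ on $\mathcal Y$. The classes $F,H,e_j$ form a basis of $\operatorname{Pic}\mathcal Y$, so $M=aF+dH-\sum m_je_j$. By the projection formula and (T1),
$$H^0(\mathfrak X',\mathcal L)=H^0(\mathcal Y,M)\subset H^0(Y',M).$$

Suppose the last group is nonzero. Write an effective divisor of class $M$ on $Y'$ as $D+cQ$, where $D$ is effective and does not contain $Q$. Then $D|_Q=(c,b+6c)$ is effective, so
$$b+6c\ge0. \tag{5}$$
A general curve $\gamma=\mathbb P^1\times\{p\}$ misses $\Delta$ and is not contained in $D$. It satisfies $F\cdot\gamma=1$, $H\cdot\gamma=Q\cdot\gamma=4$ and $e_j\cdot\gamma=0$. Hence
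$$D\cdot\gamma=a+4d-4c\ge0. \tag{6}$$
Add $10$ times (5) to $15$ times (6), and use (4):
$$0\le15a+10b+60d=3a-2b .$$
This contradicts $3a<2b$. ∎

## 4. End of the proof of Theorem B

Let $(R,\mathfrak m)$ be complete local noetherian of positive dimension, with residue field $k$. Choose a prime $\mathfrak p$ with $\dim R/\mathfrak p=1$, and let $V$ be the normalization of $R/\mathfrak p$. It is a complete discrete valuation ring, finite over $R/\mathfrak p$. If $R$ is a discrete valuation ring, then $V=R$.

By Schlessinger's theorem [Schl], the functor of deformations of $X$ over artinian local $R$-algebras with residue field $k$ has a hull $A$. By Lemma 3.2 the functor is smooth, so $A=R[[t_1,\dots,t_N]]$. Let $\mathfrak U$ be the versal formal deformation. For $L\in\operatorname{Pic}X$, write $\mathcal L$ for its lift to $\mathfrak U$ and to base changes of $\mathfrak U$.

**Step 1: a matrix computing sections.** Over $A/\mathfrak m_A^{n+1}$, the cohomology of $\mathcal L$ is computed, compatibly with base change, by a bounded complex of finite free modules. Choose this complex minimal, meaning that its differentials vanish modulo $\mathfrak m_A$. Its $i$-th term then has rank $h^i(X,L)$.

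A quasi-isomorphism of minimal complexes is an isomorphism, so these complexes form a compatible system in $n$. In the limit we obtain a matrix
$$\phi_L:A^{h^0(X,L)}\to A^{h^1(X,L)}$$
such that
$$H^0(\mathfrak U_{A'},\mathcal L)=\ker(\phi_L\otimes A') \tag{7}$$
for every local homomorphism from $A$ to a complete local noetherian ring $A'$.

Suppose $h^0(X,L)\ge2$. By versality, the deformation in Proposition 3.4 is induced by a local $R$-homomorphism $A\to k[[\tau]]$. By (7), $\phi_L\otimes k[[\tau]]$ is injective. So $\phi_L$ has a minor $\mu_L$ of size $h^0(X,L)$ that is nonzero modulo $\mathfrak m$. In particular, $\mu_L$ is nonzero in $V[[t_1,\dots,t_N]]$.

**Step 2: a very general deformation.** The image of $\mathfrak m$ in $V$ is uncountable. Indeed, for $x\in\mathfrak m\setminus\mathfrak p$, the sums $\sum_{i\ge1}\epsilon_ix^i$ with $\epsilon_i\in\{0,1\}$ have distinct images.

By Weierstrass preparation, a nonzero element of $V[[t]]$ has finitely many zeros in $\mathfrak m_V$. There are only countably many $\mu_L$. Choosing one coordinate at a time, we find $\alpha_1,\dots,\alpha_N\in\mathfrak m$ such that every $\mu_L(\alpha)$ is nonzero in $V$.

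Let $\mathfrak X$ be the base change of $\mathfrak U$ along $A\to R$, $t_i\mapsto\alpha_i$. Every line bundle on $\mathfrak X_V$ is one of the $\mathcal L$, because lifts are unique and $\operatorname{Pic}X$ is unchanged by field extension. By (7), $H^0(\mathfrak X_V,\mathcal L)$ vanishes if $h^0(X,L)\ge2$, and otherwise it has rank at most $h^0(X,L)\le1$. Thus
$$\operatorname{rank}_VH^0(\mathfrak X_V,\mathcal L)\le1\quad\text{for every line bundle }\mathcal L. \tag{8}$$

**Step 3: non-algebraizability.** Suppose $\mathfrak X$ is algebraizable by an algebraic space. Then $\mathfrak X_V$ is the completion of a proper algebraic space $\mathcal X$ over $V$. It is smooth along the closed fibre, hence everywhere, and it is connected. So it is regular and integral, of relative dimension $3$.

On a dense open subscheme of $\mathcal X$, choose a function $\varphi\notin\operatorname{Frac}V$. Its polar divisor $D$ is Cartier. The sections $1$ and $\varphi$ of $\mathcal O_{\mathcal X}(D)$ are linearly independent over $V$. By (T1), this contradicts (8). ∎

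Taking products with projective spaces gives non-algebraizable examples in every dimension at least $3$, since closed formal subschemes of algebraizable formal schemes are algebraizable.

## 5. Proof of Theorem C

Let $S=\{\sum x_i^4=0\}\subset\mathbb P^3_{\mathbb C}$, with hyperplane class $h$. Choose distinct fourth roots $\zeta_1,\zeta_2$ of $-1$. The lines
$$\ell_i=\{x_0=\zeta_ix_1,\ x_2=\zeta_ix_3\}$$
lie on $S$ and are disjoint. Put $L_i=h+4\ell_i$.

For every plane $\Pi$, the affine open set $S\setminus(\Pi\cup\ell_i)$ is the non-vanishing locus of a section of $L_i$. These sets cover $S$, so $L_1,L_2$ is an ample family.

From $h^2=4$, $h\cdot\ell_i=1$ and $\ell_i^2=-2$ we obtain
$$(L_i\cdot L_j)=\begin{pmatrix}-20&12\\12&-20\end{pmatrix}.$$
So $\Lambda=\mathbb QL_1+\mathbb QL_2$ is negative definite.

We use the following standard facts about complex K3 surfaces [Hu].

* The group $H^2(T_S)$ vanishes.
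* The map $c_1:\operatorname{Pic}S\otimes\mathbb C\to H^1(\Omega_S)$ is injective.
* The pairing $H^1(T_S)\times H^1(\Omega_S)\to H^2(\mathcal O_S)$ is perfect.
* Changing a small extension of a deformation by $\kappa\in H^1(T_S)$ changes the obstruction to extending a line bundle $M$ by $\kappa\cup c_1(M)$.

Since $\operatorname{Pic}S$ is countable, there is a class $\kappa$ such that $\kappa\cup c_1(M)=0$ exactly when $M\in\Lambda$. Start with the first-order deformation defined by $\kappa$, and extend it order by order. The classes $c_1(L_1)$ and $c_1(L_2)$ are independent, so at each step we can adjust the extension to kill both obstructions.

We obtain a formal deformation $\mathfrak S$ over $\mathbb C[[t]]$ to which $L_1$ and $L_2$ lift. Every line bundle that lifts, even to first order, lies in $\Lambda$.

Suppose $\mathfrak S$ is the completion of a proper algebraic space $\mathcal S$, which is then smooth. Take a nonconstant rational function on the generic fibre. Its polar divisor $D$ is nonzero. It satisfies $D^2\ge0$, because it is linearly equivalent to the divisor of zeros and has no component in common with it.

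The closure of $D$ is a Cartier divisor, flat over $\mathbb C[[t]]$. It restricts to a nonzero effective divisor $D_0$ on $S$ with $D_0^2\ge0$. The class of $D_0$ is nonzero, and it lies in $\Lambda$ because it lifts. This contradicts negative definiteness. ∎

## References

* [BS] H. Brenner, S. Schröer, *Ample families, multihomogeneous spectra, and algebraization of formal schemes*, Pacific J. Math. 208 (2003), 209–230.
* [Ca] F. Campana, *The class $\mathcal C$ is not stable by small deformations*, Math. Ann. 290 (1991), 19–30.
* [EGA] A. Grothendieck, *Éléments de géométrie algébrique III, première partie*, Publ. Math. IHÉS 11 (1961).
* [Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.
* [Kn] D. Knutson, *Algebraic spaces*, Lecture Notes in Math. 203, Springer, 1971.
* [Le] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991), 223–253.
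* [LP] C. LeBrun, Y. S. Poon, *Twistors, Kähler manifolds, and bimeromorphic geometry II*, J. Amer. Math. Soc. 5 (1992), 317–325.
* [McQ] M. McQuillan, *Flattening and algebraisation*, arXiv:2412.00998.
* [RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.
* [Sch] S. Schröer, *On non-projective normal surfaces*, Manuscripta Math. 100 (1999), 317–321.
* [Schl] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968), 208–222.
* [St] The Stacks Project Authors, *The Stacks Project*.
* [Wa] J. Wahl, *Equisingular deformations of normal surface singularities I*, Ann. of Math. 104 (1976), 325–356.
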